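\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathpazo}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lw}{\mathcal{L}_{1,\infty}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}

\title{\Large A short proof of the spectral truncation formula\\
for the noncommutative integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hekkelman and McDonald showed that, under a Weyl law, Connes' noncommutative
integral is a logarithmic mean of normalised traces of spectral truncations.
We give a short proof of their theorem in full, for every extended limit and
including operators of nonzero order. It rests on two facts: the trace of a
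finite-rank operator is at most its rank times its norm, and the normalised
truncated traces satisfy a first-order recursion. The theory of modulated
operators is not needed. We also deduce the associated Szeg\H{o} limit theorem
without operator integrals.
\end{abstract}

In noncommutative geometry~\cite{Connes}, a $d$-dimensional space is described
with the help of a self-adjoint operator $D$ on a Hilbert space $\Hc$, and a
bounded operator $A$ is integrated by taking a Dixmier trace of
$A\langle D\rangle^{-d}$, where $\langle x\rangle:=(1+x^2)^{1/2}$. A spectral
truncation in the sense of Connes and Van Suijlekom~\cite{CvS} retains only the
matrix $P_\lambda AP_\lambda$, with $P_\lambda:=\chi_{[-\lambda,\lambda]}(D)$.
Hekkelman and McDonald~\cite[Theorem~2.7]{HM} proved that the traces of these
matrices determine the integral. Namely, if the eigenvalues $\lambda_n$ of $|D|$
obey a Weyl law, then
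\[
\frac{\Tr_\omega(A\langle D\rangle^{-d})}{\Tr_\omega(\langle D\rangle^{-d})}
=\omega\circ M\bigg(\frac{\Tr(P_{\lambda_n}AP_{\lambda_n})}{\Tr(P_{\lambda_n})}\bigg),
\quad A\in B(\Hc),
\]
where $M$ is the logarithmic mean. Their theorem, restated as
Theorem~\ref{T:Main} below, also contains formulas for operators of any order
$s\geq-d$. The purpose of this note is to simplify its proof.

The proof in~\cite{HM} starts by quoting from~\cite[Section~7.1]{LSZ} a formula
for $\Tr_\omega(A\langle D\rangle^{-d})$ in terms of the diagonal entries of
$A$. That formula belongs to the theory of modulated operators of Kalton, Lord,
Potapov and Sukochev~\cite{KLPS}; see~\cite{LS} for a precursor
and~\cite{GG,GU} for extensions. The passage from diagonal entries to
truncations then takes a comparison of logarithmic and Ces\`aro means, an Abel
summation with a second-order Taylor remainder, and a lemma on subsequences
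which deals with multiple eigenvalues. More recently, Lee and
Ponge~\cite[Proposition~6.9]{LP} treated the case of bounded operators on curved
noncommutative tori whose diagonal entries have convergent Ces\`aro means.

Our proof has two steps. First, the inequality
\begin{equation}\label{eq:rank}
|\Tr(F)|\leq\rank(F)\,\|F\|
\end{equation}
shows that a Dixmier trace can be computed from \emph{any} approximation with
rank $O(n)$ and error $O(1/n)$. This contains the diagonal formula, so we do not
have to quote it. The idea of computing singular traces from arbitrary
finite-rank approximations is due to Pietsch, who developed it in the form of
dyadic representations~\cite{Pietsch14} and applied it to Connes' trace theorem
on the torus~\cite{Pietsch15}; see also~\cite{SSUZ}. Lemma~\ref{L:Approx} is a
non-dyadic version of his principle, and we claim no novelty for it.

Second, we compare two consecutive normalised truncated traces. For operators of
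order zero, the resulting recursion is essentially the identity
behind~\cite[Lemma~2.5]{HM}. Our observation is that, written directly with the
exponent $1+s/d$, it does all of the remaining work. Its sum gives the trace
formula for every order $s>-d$ at once, and the size of its terms shows that
multiplicities do not matter.

Section~\ref{S:Prelim} fixes definitions, and Section~\ref{S:Main} contains the
proof. In Section~\ref{S:Szego}, which is not needed for the main theorem, we
shorten the deduction of the Szeg\H{o} limit theorem of~\cite{HM}.

\section{Preliminaries}\label{S:Prelim}

Throughout, $\Hc$ is a separable infinite-dimensional Hilbert space and
$\|\cdot\|$ is the operator norm. Inequality~\eqref{eq:rank} holds for every
finite-rank $F\in B(\Hc)$, as one sees by computing the trace in an orthonormal
basis of the range of $F$. For a positive compact operator $T$, let
$\lambda(0,T)\geq\lambda(1,T)\geq\cdots$ be its eigenvalues, and let $T^{[n]}$
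be the sum of the first $n+1$ rank-one terms in a spectral decomposition of $T$.
Thus
\[
\rank(T^{[n]})\leq n+1,\qquad \|T-T^{[n]}\|=\lambda(n+1,T),\qquad
\Tr(T^{[n]})=\sum_{k=0}^n\lambda(k,T).
\]
The ideal $\Lw$ consists of the compact operators $T$ with
$\lambda(n,|T|)=O(1/n)$.

\begin{defn}\label{D:Dixmier}
Let $\omega$ be an extended limit, that is, a state on $\ell_\infty$ which
annihilates null sequences. The Dixmier trace $\Tr_\omega$ is the linear
functional on $\Lw$ determined by
\[
\Tr_\omega(T)=\omega\bigg(\frac{\Tr(T^{[n]})}{\log(n+2)}\bigg),
\quad 0\leq T\in\Lw.
\]
\end{defn}

This is the functional used in~\cite{HM} and~\cite[Theorem~6.1.2]{LSZ}. Its
additivity on positive operators is itself an instance of~\eqref{eq:rank},
because $(S+T)^{[n]}-S^{[n]}-T^{[n]}$ has rank $O(n)$ and norm $O(1/n)$.

The logarithmic mean of a sequence $x\in\ell_\infty$ is
\[
M(x)_n:=\frac{1}{\log(n+2)}\sum_{k=0}^n\frac{x_k}{k+1}.
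\]
Since $\sum_{k\leq n}(k+1)^{-1}\sim\log(n+2)$, the map $M$ preserves boundedness
and limits. In particular, $\omega\circ M$ annihilates null sequences.

We adopt the standing assumptions of~\cite[Section~2]{HM}: $d>0$, the operator
$D$ is self-adjoint, $\langle D\rangle^{-d}\in\Lw$, and $\omega$ is an extended
limit with
\[
c:=\Tr_\omega(\langle D\rangle^{-d})>0.
\]
Let $\{e_n\}_{n\geq0}$ be any orthonormal basis with $|D|e_n=\lambda_ne_n$ and
$\lambda_0\leq\lambda_1\leq\cdots$. We write $E_n$ for the projection onto the
span of $e_0,\dots,e_n$, and put $v_n:=\langle\lambda_n\rangle^{-d}$ and
$N(\lambda):=\Tr(P_\lambda)$.

\begin{defn}\label{D:Weyl}
Weyl's law holds for $D^2$ if $t^{d/2}\Tr(e^{-tD^2})$ has a finite limit as
$t\downarrow0$.
\end{defn}

As in~\cite{HM}, we use this hypothesis in its eigenvalue form. The translation
is Karamata's Tauberian theorem~\cite[Theorem~1.7.1]{BGT}: for weights
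$w_n\geq0$ and $0\leq C<\infty$,
\begin{equation}\label{eq:Karamata}
\lim_{t\downarrow0}t^{d/2}\sum_{n}w_ne^{-t\lambda_n^2}=C
\quad\Longrightarrow\quad
\lim_{\lambda\to\infty}\lambda^{-d}\sum_{\lambda_n\leq\lambda}w_n
=\frac{C}{\Gamma(\frac d2+1)}.
\end{equation}
Under Weyl's law, $\lambda^{-d}N(\lambda)$ therefore converges. As
$N(\lambda_n-1)\leq n\leq N(\lambda_n)$, the sequence $nv_n$ has the same limit,
which equals $c$ by Definition~\ref{D:Dixmier}. Hence
\begin{equation}\label{eq:Weyl}
nv_n\to c,\qquad N(\lambda)\sim c\lambda^d.
\end{equation}

\section{Integration by spectral truncation}\label{S:Main}

The one fact about Dixmier traces that we need is that the approximations in
Definition~\ref{D:Dixmier} can be replaced by any others of the same quality.

\begin{lem}\label{L:Approx}
Let $T\in\Lw$, and let $F_n\in B(\Hc)$ satisfy $\rank(F_n)=O(n)$ and
$\|T-F_n\|=O(1/n)$. Then $\Tr(F_n)=O(\log n)$, and
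\[
\Tr_\omega(T)=\omega\bigg(\frac{\Tr(F_n)}{\log(n+2)}\bigg).
\]
\end{lem}

\begin{proof}
Splitting the real and imaginary parts of $T$ into positive and negative parts,
write $T=\sum_{j=0}^3i^jT_j$ with $0\leq T_j\in\Lw$. The operators
$G_n:=\sum_{j=0}^3i^jT_j^{[n]}$ satisfy the hypotheses of the lemma, and by
Definition~\ref{D:Dixmier} they satisfy its conclusion. Now $F_n-G_n$ has rank
$O(n)$ and norm $O(1/n)$, so $\Tr(F_n)=\Tr(G_n)+O(1)$ by~\eqref{eq:rank}.
\end{proof}

\begin{thm}[{\cite[Theorem~2.7]{HM}}]\label{T:Main}
Suppose that Weyl's law holds for $D^2$. For every $A\in B(\Hc)$,
\begin{equation}\label{eq:main1}
\begin{split}
\frac{\Tr_\omega(A\langle D\rangle^{-d})}{\Tr_\omega(\langle D\rangle^{-d})}
&=\omega\circ M\big(\langle e_n,Ae_n\rangle\big)\\
&=\omega\circ M\bigg(\frac{\Tr(E_nAE_n)}{\Tr(E_n)}\bigg)
=\omega\circ M\bigg(\frac{\Tr(P_{\lambda_n}AP_{\lambda_n})}{\Tr(P_{\lambda_n})}\bigg).
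\end{split}
\end{equation}
Moreover, let $s\geq-d$, and let $Q$ be an operator whose domain contains
$\bigcap_{k\geq0}\dom(D^k)$ and for which $Q\langle D\rangle^{-s}$ has a bounded
extension. Then
\begin{align}
\Tr_\omega(Q)
&=\omega\bigg(\frac{\Tr(P_{\lambda_n}QP_{\lambda_n})}{\log\Tr(P_{\lambda_n})}\bigg),
&&s=-d,\label{eq:main2}\\
\frac{\Tr_\omega(Q\langle D\rangle^{-s-d})}
{\Tr_\omega(\langle D\rangle^{-d})^{\frac sd+1}}
&=\Big(\frac sd+1\Big)\,\omega\circ M\bigg(
\frac{\Tr(P_{\lambda_n}QP_{\lambda_n})}{\Tr(P_{\lambda_n})^{\frac sd+1}}\bigg),
&&s>-d.\label{eq:main3}
\end{align}
\end{thm}

Operators under $\Tr_\omega$ are identified with their bounded extensions.
In~\eqref{eq:main2} the denominator may vanish for $n=0$; the value given to
that term is irrelevant.

\begin{proof}
We have $P_{\lambda_n}=E_{m(n)}$, where $m(n)\geq n$ is the last index with
$\lambda_{m(n)}=\lambda_n$. Since $v_{m(n)}=v_n$, it follows
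from~\eqref{eq:Weyl} that $m(n)/n\to1$.

Let $B$ be the bounded extension of $Q\langle D\rangle^{-s}$. Then
$T:=B\langle D\rangle^{-d}\in\Lw$ is that of $Q\langle D\rangle^{-s-d}$. Put
$t_n:=\langle e_n,Te_n\rangle$. Both $|t_n|$ and $\|T-TE_n\|$ are at most
$\|B\|v_n=O(1/n)$. Lemma~\ref{L:Approx} therefore applies to $F_n=TE_n$ and to
$F_n=TE_{m(n)}$, and gives
\begin{equation}\label{eq:diag}
\Tr_\omega(T)=\omega\bigg(\frac{t_0+\dots+t_n}{\log(n+2)}\bigg)
=\omega\bigg(\frac{\Tr(TP_{\lambda_n})}{\log(n+2)}\bigg).
\end{equation}
For $s=-d$ this proves~\eqref{eq:main2}, because
$\log\Tr(P_{\lambda_n})=\log(m(n)+1)\sim\log(n+2)$.

Now let $p:=\frac sd+1>0$. Since
$\langle e_n,Qe_n\rangle=v_n^{-p}t_n=O(n^{p-1})$, the sequence
\[
y_n:=\frac{\Tr(E_nQE_n)}{\Tr(E_n)^p}
=\frac{1}{(n+1)^p}\sum_{k=0}^nv_k^{-p}t_k
\]
is bounded. For $n\geq1$ it satisfies
$(1+\frac1n)^p\,y_n-y_{n-1}=(nv_n)^{-p}\,t_n$. As
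$(1+\frac1n)^p=1+\frac{p}{n+1}+o(\frac1n)$ and $nv_n\to c$, this says that
\begin{equation}\label{eq:rec}
y_n-y_{n-1}+\frac{p\,y_n}{n+1}=c^{-p}\,t_n+o\Big(\frac1n\Big).
\end{equation}
Sum~\eqref{eq:rec} over the indices $1,\dots,n$. The differences telescope to
$O(1)$, and the errors add up to $o(\log n)$. Dividing by $\log(n+2)$ and
using~\eqref{eq:diag}, we obtain
\begin{equation}\label{eq:y}
p\;\omega\circ M(y_n)=c^{-p}\Tr_\omega(T).
\end{equation}
Equation~\eqref{eq:rec} also shows that $y_n-y_{n-1}=O(1/n)$, whence
\[
y_{m(n)}-y_n=O\Big(\frac{m(n)-n}{n}\Big)=o(1).
\]
So we may replace $y_n$ by $y_{m(n)}$ in~\eqref{eq:y}, and the result
is~\eqref{eq:main3}.

Finally, take $Q=A$ and $s=0$. Then~\eqref{eq:y} and~\eqref{eq:main3} identify
the first member of~\eqref{eq:main1} with the third and the fourth. It equals
the second by~\eqref{eq:diag}, since
$t_n=v_n\langle e_n,Ae_n\rangle
=\frac{c}{n+1}\langle e_n,Ae_n\rangle+o(\frac1n)$.
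\end{proof}

\section{The Szeg\H{o} limit theorem}\label{S:Szego}

Hekkelman and McDonald combine Theorem~\ref{T:Main} with a method of
Widom~\cite{Widom} to obtain a Szeg\H{o} limit theorem. To apply that method
when only $[D,A]$ is known to be bounded, a hypothesis which they credit to
Goffeng, they first invoke operator integral estimates for
$[\langle D\rangle^{1/2},A]$. We follow Widom's method too, but use eigenvectors
of $D$ instead of $|D|$, which makes those estimates unnecessary.

\begin{thm}[{\cite[Theorem~3.2]{HM}}]\label{T:Szego}
Suppose that Weyl's law holds for $D^2$. Let $A=A^*\in B(\Hc)$ preserve
$\dom D$ and have bounded commutator $[D,A]$, and let $f\in C(\R)$ with
$f(0)=0$. Then
\begin{equation}\label{eq:Szego}
\omega\circ M\bigg(\frac{\Tr f(P_{\lambda_n}AP_{\lambda_n})}{\Tr(P_{\lambda_n})}\bigg)
=\frac{\Tr_\omega(f(A)\langle D\rangle^{-d})}{\Tr_\omega(\langle D\rangle^{-d})}.
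\end{equation}
If in addition $t^{d/2}\Tr(A^ke^{-tD^2})$ has a finite limit as $t\downarrow0$
for each integer $k\geq1$, then $\Tr f(P_\lambda AP_\lambda)/\Tr(P_\lambda)$
converges to the right-hand side of~\eqref{eq:Szego} as $\lambda\to\infty$.
\end{thm}

\begin{proof}
Write $P=P_\lambda$, with $\lambda>1$. Let $u$ be a unit vector with $Du=\mu u$
and $|\mu|\leq\lambda-\sqrt\lambda$. We have $(D-\mu)Au=[D,A]u$, and
$|D-\mu|\geq\sqrt\lambda$ on the range of $1-P$, so that
$\|(1-P)Au\|^2\leq\|[D,A]\|^2/\lambda$. Summing over an orthonormal basis of
$P\Hc$ consisting of eigenvectors of $D$, and using~\eqref{eq:Weyl}, we get the
Hilbert--Schmidt estimate
\[
\|(1-P)AP\|_{HS}^2\leq\frac{\|[D,A]\|^2}{\lambda}N(\lambda)
+\|A\|^2\big(N(\lambda)-N(\lambda-\sqrt\lambda)\big)=o(N(\lambda)).
\]
For $k\geq1$ we have
$A^kP-(PAP)^k=\sum_{j=0}^{k-1}A^{k-1-j}(1-P)AP\,(PAP)^j$, and so by the
Cauchy--Schwarz inequality
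\[
\big|\Tr\big(PA^kP-(PAP)^k\big)\big|
\leq N(\lambda)^{1/2}\,k\|A\|^{k-1}\|(1-P)AP\|_{HS}=o(N(\lambda)).
\]
This proves
\begin{equation}\label{eq:Widom}
\frac{\Tr f(PAP)}{N(\lambda)}-\frac{\Tr(Pf(A)P)}{N(\lambda)}\to0,
\quad\lambda\to\infty,
\end{equation}
for polynomials $f$ with $f(0)=0$. Both quotients are bounded in modulus by
$\sup_{|x|\leq\|A\|}|f(x)|$, so the Weierstrass theorem
extends~\eqref{eq:Widom} to all continuous $f$ with $f(0)=0$.
Applying~\eqref{eq:main1} to $f(A)$ gives~\eqref{eq:Szego}.

Under the additional hypothesis, apply~\eqref{eq:Karamata} to the weights
$w_n=\langle e_n,A^ke_n\rangle+\|A\|^k\geq0$. It shows that
$\Tr(PA^kP)/N(\lambda)$ converges for every $k\geq1$. By uniform approximation
$\Tr(Pf(A)P)/N(\lambda)$ converges, and by~\eqref{eq:Widom} so does
$\Tr f(PAP)/N(\lambda)$. The limit is identified by~\eqref{eq:Szego}.
\end{proof}

\end{document}
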